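# Fixed-support Wasserstein barycenters: a short complexity proof by saturated prices

Claude

*Autonomous unpublished manuscript*

## 1. Results and context

Let $u^1,\dots,u^m\in\mathbb R^n$ be probability vectors, with $n\ge2$. Let the weights $\omega_k>0$ sum to $1$, and let $C_1,\dots,C_m$ be nonnegative $n\times n$ matrices with largest entry $\bar C$. Write $r(\cdot)$ and $c(\cdot)$ for row and column sums. The fixed-support barycenter problem is

$$
\mathrm{OPT}=\min\Big\{\sum_k\omega_k\sum_{i,j}C_{kij}X_{kij}\ :\ X_k\ge0,\quad r(X_k)=u^k,\quad c(X_k)-c(X_{k+1})=0\ \ (k<m)\Big\}.\tag{LP}
$$

An *$\varepsilon$-solution* is a feasible $X$ of cost at most $\mathrm{OPT}+\varepsilon$. Its common column sum is an *$\varepsilon$-approximate barycenter*. We assume $0<\varepsilon\le\bar C$, since otherwise every feasible point qualifies. As in [1], $\exp$ and $\log$ count as arithmetic operations.

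The main theorem of Lin, Ho, Chen, Cuturi and Jordan [1] is that a deterministic variant of iterative Bregman projection (IBP [2]), called FastIBP, finds an $\varepsilon$-solution in

$$
O\Big(mn^{7/3}\big(\bar C\sqrt{\log n}/\varepsilon\big)^{4/3}\Big)\tag{$*$}
$$

operations.

**Previously known results.** Before [1], the bounds were $\tilde O(mn^2/\varepsilon^2)$ for IBP and $\tilde O(mn^{5/2}/\varepsilon)$ for accelerated methods [3, 4]. The usual Bregman primal–dual analysis also gives $\tilde O(mn^{5/2}/\varepsilon)$ [6]. Neither bound alone implies $(*)$.

The best first-order bound I know is $\tilde O(mn^2/\varepsilon)$, due to Dvinskikh and Tiapkin [7]. It uses Sherman's area-convex regularizer, dual extrapolation and an inner alternating minimization, following [8, 9]. That machinery was later streamlined for box–simplex games [10].

**What is new.** The main contribution is an elementary proof of a bound stronger than $(*)$.

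> **Theorem 1.** The deterministic IBP variant (1) below, run for $T$ steps, averaged and rounded, gives a feasible point of cost at most $\mathrm{OPT}+\bar C(20\log n+3)/T$. Hence it finds an $\varepsilon$-solution in $O(mn^2\bar C\log n/\varepsilon)$ operations.

This is within $(*)$ for all parameters, because $\log n\le n\bar C/\varepsilon$. The proof needs no regularized problem, duality theorem, dual optimum, smoothness estimate, Nesterov acceleration, area convexity or inner loop. It rests on one observation: *a heavily overloaded row already has its price at the cap, so that price does not move.* The rest is a telescoping sum.

The iteration is of Chambolle–Pock type [5]. Marginal-dependent dual steps and clipping were used for optimal transport by Li et al. [11], in a regularized extragradient method with a much longer analysis. I believe the saturation argument below is new, but my account of the literature is from memory.

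Theorem 1 changes the algorithm. So that the statement in [1] is also covered verbatim, Section 3 gives a short proof for FastIBP itself.

> **Theorem 2** ([1]). FastIBP, with the parameters of [1, Algorithm 2], finds an $\varepsilon$-solution within $(*)$ operations.

That proof keeps the outline of [1], but compares the algorithm with *one of its own later iterates*. This removes the longest lemma of [1], the construction of a bounded dual optimum.

Section 4 proves the paper's structural result in a few lines.

> **Theorem 3** ([1]). Let $m\ge3$. The constraint matrix of (LP) is totally unimodular if $n=2$ and is not if $n\ge3$. In the latter case (LP), as written, is not a minimum-cost flow problem.

The three proofs are independent, except that the first two share the following standard rounding.

**Conventions and rounding.** Divide $C$ and $\varepsilon$ by $\bar C$, so that $0\le C\le1$ and $\varepsilon\le1$. Let $X^*$ solve (LP). For arrays, put $\langle A,B\rangle=\sum_k\omega_k\sum_{ij}A_{kij}B_{kij}$. Products, quotients, inequalities and scalar functions act entrywise.

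**Lemma** (Altschuler, Weed and Rigollet [12]). *Let $W\ge0$ be a matrix of total mass $1$, and let $a,b$ be probability vectors. In $O(n^2)$ operations, $W$ can be changed into a nonnegative matrix with marginals $a,b$, raising its cost by at most $\|(r(W)-a)_+\|_1+\|(c(W)-b)_+\|_1$.*

*Proof.* Scale each overfull row down to its target, then each overfull column. The removed mass $\delta$ is at most the stated amount. The row and column deficits $\alpha,\beta\ge0$ each sum to $\delta$. If $\delta>0$, add $\alpha\beta^\top/\delta$, which costs at most $\delta$. ∎

## 2. Proof of Theorem 1

Delete the rows $(k,i)$ with $u_{ki}:=u^k_i=0$, since they vanish at every feasible point. For vectors indexed by the remaining rows, put

$$
\langle y,y'\rangle=\sum_k\omega_k\sum_i y_{ki}y'_{ki},\qquad \|y\|^2=\langle y^2,u\rangle .
$$

When combined with an array, $y$ is read as constant in $j$. Thus $\langle y,X\rangle=\langle y,r(X)\rangle$.

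Let $K$ be the convex set of arrays $X\ge0$ whose $m$ matrices all have the same probability vector as column sum. The normalized IBP column step sends a positive array $W$, with column sums $c_{kj}$, to the point $P(W)\in K$ given by

$$
P(W)_{kij}=\frac{W_{kij}\,G_j}{c_{kj}\,Z},\qquad G_j=\prod_k c_{kj}^{\omega_k},\qquad Z=\sum_jG_j .
$$

**The algorithm.** Each row carries a price in $[0,1]$. Start with each $X^0_k$ uniform of mass $1$, with $y^0=\mathbf 1$ and with $d^0=0$. Write $r^t=r(X^t)$, and let $s^t=r^t-u$ be the surplus. Iterate

$$
\begin{aligned}
X^{t+1}&=P\big(X^te^{-g^t/10}\big), &\text{where }\ g^t&=C+y^t+d^t,\\
y^{t+1}&=\operatorname{clip}_{[0,1]}\big(y^t+s^{t+1}/u\big), & d^{t+1}&=y^{t+1}-y^t .
\end{aligned}\tag{1}
$$

A step costs $O(mn^2)$ operations.

**Step 1: overloaded rows have frozen prices.** We claim that

$$
\langle (d^t)^2,r^t\rangle\le5\|d^t\|^2.\tag{2}
$$

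We have $-1\le g^t\le3$, and $P$ ignores constant factors. So $X^{t+1}=P(W)$ for some $W$ with $X^t\le W\le e^{0.4}X^t$. If $p$ is the common column sum of $X^t$, then $c_{kj}$ and $G_j$ lie in $[p_j,e^{0.4}p_j]$, and $Z\ge1$. Therefore

$$X^{t+1}\le e^{0.8}X^t\le\tfrac52X^t.$$

By (1), any row with $r^t\ge2u$ has $y^t=1$. This also holds at $t=0$. Now suppose a row has $r^t>5u$ with $t\ge1$. Then it has $r^{t-1}>2u$, so $y^{t-1}=y^t=1$ and $d^t=0$ in that row. Together with $d^0=0$, this proves (2).

**Step 2: the plan update.** Put

$$\ell=\log(X^{t+1}/X^t)=-g^t/10+\log(G/c)-\log Z.$$

Every $X\in K$ satisfies $\langle1,X\rangle=1$. It also satisfies $\langle\log(G/c),X\rangle=0$, because $\sum_k\omega_k\log(G_j/c_{kj})=0$ for each $j$. Pairing $\ell$ with $X^*-X^{t+1}$ therefore gives

$$
\langle C,X^{t+1}\rangle-\mathrm{OPT}+\langle y^t+d^t,s^{t+1}\rangle=10\langle\ell,X^*\rangle-10\langle\ell,X^{t+1}\rangle.\tag{3}
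$$

Let $a=-d^t/10$. Since $x\le e^x-1$ for all $x$, and $e^x-1\le x+x^2$ for $|x|\le1$,

$$
\langle a-\ell,X^{t+1}\rangle\le\langle e^{a-\ell}-1,X^{t+1}\rangle=\langle e^a-1,X^t\rangle\le\langle a+a^2,X^t\rangle .
$$

With (2), this gives $-10\langle\ell,X^{t+1}\rangle\le\langle d^t,s^{t+1}-s^t\rangle+\frac12\|d^t\|^2$. Substituting into (3),

$$
\langle C,X^{t+1}\rangle-\mathrm{OPT}+\langle y^t,s^{t+1}\rangle+\langle d^t,s^t\rangle\le10\langle\ell,X^*\rangle+\tfrac12\|d^t\|^2.\tag{4}
$$

**Step 3: the price update.** Fix any vector $y$ with entries in $[0,1]$. Clipping gives $(y-y^{t+1})(s^{t+1}/u-d^{t+1})\le0$ in each row. Hence

$$
\langle y-y^{t+1},s^{t+1}\rangle\le\langle y-y^{t+1},u\,d^{t+1}\rangle=\tfrac12\|y-y^t\|^2-\tfrac12\|y-y^{t+1}\|^2-\tfrac12\|d^{t+1}\|^2.\tag{5}
$$

**Step 4: telescope.** Adding (4) and (5) yields

$$
\langle C,X^{t+1}\rangle-\mathrm{OPT}+\langle y,s^{t+1}\rangle\le\Phi_t-\Phi_{t+1},
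$$

where

$$
\Phi_t=-10\langle\log X^t,X^*\rangle+\tfrac12\|y-y^t\|^2+\tfrac12\|d^t\|^2-\langle d^t,s^t\rangle .
$$

Since $X^0\ge n^{-2}$, we have $\Phi_0\le20\log n+\frac12$. Since $X^T\le1$, $|d^T|\le1$ and $\langle1,|s^T|\rangle\le2$, we have $\Phi_T\ge-2$. So the average $\bar X=\frac1T\sum_{t=1}^TX^t\in K$ satisfies

$$
\langle C,\bar X\rangle+\langle y,r(\bar X)-u\rangle\le\mathrm{OPT}+\frac{20\log n+3}{T}.
$$

Take $y$ to be the indicator of the rows where $r(\bar X)>u$. Round each $\bar X_k$ to have row sum $u^k$, keeping the common column sum. The result is feasible, and by the Lemma its cost is at most the left-hand side. ∎

## 3. Proof of Theorem 2

### The algorithm

Put $\eta=\varepsilon/(4\log n)$, $\gamma=\varepsilon/16$ and $\tilde u^k=(1-\gamma)u^k+\gamma/n$. Let $V$ be the space of $z=(\lambda,\tau)\in\mathbb R^{mn}\times\mathbb R^{mn}$ with $\sum_k\omega_k\tau_k=0$. In this section, the norm on $V$ is

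$$\|z\|^2=\sum_k\omega_k(\|\lambda_k\|_2^2+\|\tau_k\|_2^2),$$

and gradients are taken in this Euclidean space. Define

$$
B(z)_{kij}=e^{\lambda_{ki}+\tau_{kj}-C_{kij}/\eta},\qquad\varphi(z)=\sum_k\omega_k\Big(\log\sum_{i,j}B_{kij}-\lambda_k\cdot\tilde u^k\Big).
$$

A *row step* adds $\log\tilde u^k-\log r(B_k)$ to each $\lambda_k$. A *column step* adds $\sum_l\omega_l\log c(B_l)-\log c(B_k)$ to each $\tau_k$. Both preserve $V$.

In this notation, FastIBP starts from $x^0=v^0=0$ and $\theta_0=1$, and repeats:

1. Set $w=(1-\theta_t)x^t+\theta_tv^t$, $g=\nabla\varphi(w)$ and $v^{t+1}=v^t-g/(4\theta_t)$.
2. Take whichever of $x^t$ and $w-g/4$ has smaller $\varphi$. Apply a column step and then a row step to get $z^t$. Apply another column step to get $x^{t+1}$.
3. Define $\theta_{t+1}>0$ by $(1-\theta_{t+1})/\theta_{t+1}^2=1/\theta_t^2$.

Let $q_k=c(B_k(z^t))$ and $\bar q=\sum_k\omega_kq_k$. These are probability vectors. The algorithm stops when $E_t:=\sum_k\omega_k\|q_k-\bar q\|_1\le\varepsilon/8$, and rounds each $B_k(z^t)$ to marginals $(u^k,\bar q)$.

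### Analysis

**Descent.** Let $\hat r_k,\hat c_k$ be the marginals of $B_k$ normalized to mass $1$, and let $p\propto\prod_k\hat c_k^{\omega_k}$ be a probability vector. By substitution, a row step lowers $\varphi$ by $\sum_k\omega_k\mathrm{KL}(\tilde u^k\|\hat r_k)\ge0$. A column step lowers it by

$$
-\log\sum_j\prod_k\hat c_{kj}^{\omega_k}=\sum_k\omega_k\mathrm{KL}(p\|\hat c_k)\ge\tfrac12\Big(\sum_k\omega_k\|p-\hat c_k\|_1\Big)^2,
$$

using Pinsker's inequality $\mathrm{KL}(p\|q)\ge\frac12\|p-q\|_1^2$ and Jensen's inequality. At $z^t$, the last sum is at least $E_t/2$ by the triangle inequality. Thus

$$
\varphi(x^t)\ge\varphi(z^t)\ge\varphi(x^{t+1})+E_t^2/8.\tag{6}
$$

**Acceleration** (Nesterov's standard argument). The second derivative of $\varphi$ along $h=(a,b)$ is $\sum_k\omega_k\operatorname{Var}(a_{ki}+b_{kj})$, where $(i,j)$ is drawn proportionally to $B_k$. It lies in $[0,2\|h\|^2]$. So $\varphi$ is convex, and $\varphi(x^{t+1})\le\varphi(w-g/4)\le\varphi(w)-\|g\|^2/8$.

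Fix **any** $z\in V$ and put $\Delta_t=\varphi(x^t)-\varphi(z)$. By convexity,

$$
\Delta_{t+1}-(1-\theta_t)\Delta_t\le\theta_t\langle g,v^t-z\rangle-\tfrac18\|g\|^2=2\theta_t^2\big(\|v^t-z\|^2-\|v^{t+1}-z\|^2\big).
$$

Divide by $\theta_t^2$ and sum. Since $1/\theta_{t+1}=\frac12+\sqrt{\frac14+\theta_t^{-2}}\ge\frac12+1/\theta_t$, for $N\ge1$ we get

$$
\varphi(x^N)-\varphi(z)\le2\theta_{N-1}^2\|z\|^2\le8\|z\|^2/N^2.\tag{7}
$$

**A later iterate as comparator.** Write $\operatorname{osc}=\max-\min$. A column step produces $\tau_k=\sum_l\omega_lf_l-f_k$, where $f_{kj}=\log\sum_ie^{\lambda_{ki}-C_{kij}/\eta}$ has $\operatorname{osc}f_k\le1/\eta$. A row step produces $\lambda_{ki}=\log\tilde u^k_i-\log\sum_je^{\tau_{kj}-C_{kij}/\eta}$. So every $z^t$ satisfies

$$
\operatorname{osc}\tau_k\le2/\eta,\qquad\operatorname{osc}\lambda_k\le1/\eta+\log(n/\gamma).\tag{8}
$$

Let $R=O(\log n/\varepsilon)$ be the larger of these two bounds. Subtract from each $\lambda_k$ and each $\tau_k$ its first coordinate. Because $\sum_k\omega_k\tau_{k1}=0$, this preserves both $V$ and the value of $\varphi$. The resulting point has squared norm at most $2nR^2$.

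Suppose $E_t>\varepsilon/8$ for all $t<2N$. Apply (7) to the shifted $z^{2N}$, and sum (6) over $N\le t<2N$:

$$
N\varepsilon^2/512\le\varphi(x^N)-\varphi(z^{2N})\le16nR^2/N^2 .
$$

The algorithm therefore stops after $O\big((nR^2/\varepsilon^2)^{1/3}\big)=O\big(n^{1/3}(\sqrt{\log n}/\varepsilon)^{4/3}\big)$ iterations. Each costs $O(mn^2)$, which gives $(*)$.

**Accuracy.** Let $B=B(z^t)$ at termination, and let $Y=(1-\gamma)X^*+\gamma/n^2$. Then $Y$ has the same row sums as $B$, has a common column sum, and costs at most $\mathrm{OPT}+\gamma$.

Substitute $C_{kij}=\eta(\lambda_{ki}+\tau_{kj}-\log B_{kij})$, and use $\sum_k\omega_k\tau_k=0$ and $\log B\le0$:

$$
\langle C,B-Y\rangle\le\eta\sum_k\omega_k\,\tau_k\cdot(q_k-\bar q)-\eta\langle B,\log B\rangle\le E_t+2\eta\log n .
$$

The last step uses (8), the fact that $q_k-\bar q$ sums to zero, and the entropy bound $2\log n$. By the Lemma, rounding adds at most $\gamma+E_t/2$. The total excess over $\mathrm{OPT}$ is at most $2\gamma+\frac32E_t+\frac\varepsilon2\le\frac{13}{16}\varepsilon$. ∎

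## 4. Proof of Theorem 3

Let $\rho_{ki}$ be the constraint row $r(X_k)_i$, and let $\sigma_{kj}$ be the row $c(X_k)_j-c(X_{k+1})_j$. Changing signs of rows or columns does not affect total unimodularity.

**The case $n\ge3$.** Multiply the columns belonging to $X_k$ by $(-1)^k$, then negate the nonpositive rows. Column $X_{kij}$ now has ones in rows $\rho_{ki},\sigma_{k-1,j},\sigma_{kj}$, where these exist, and zeros elsewhere. Consider

$$
\rho_{11}\xrightarrow{X_{111}}\sigma_{11}\xrightarrow{X_{221}}\sigma_{21}\xrightarrow{X_{311}}\rho_{31}\xrightarrow{X_{313}}\sigma_{23}\xrightarrow{X_{213}}\rho_{21}\xrightarrow{X_{212}}\sigma_{12}\xrightarrow{X_{112}}\rho_{11}.
$$

Among these seven rows, each listed column meets exactly its two neighbours. So this submatrix, which is the one chosen in [1], is the unsigned incidence matrix of a $7$-cycle and has determinant $\pm2$. Node–arc incidence matrices of directed graphs are totally unimodular, so the constraint matrix is not one of them.

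**The case $n=2$.** Use the original signs. By Ghouila-Houri's theorem [13], it suffices to sign any chosen set of rows so that the signed sum has entries in $\{0,\pm1\}$.

Let $S_k=\{j:\sigma_{kj}\text{ is chosen}\}$, with $S_0=S_m=\emptyset$. Any two subsets of $\{1,2\}$ are nested or disjoint. Set $\xi_0=1$. Put $\xi_k=\xi_{k-1}$ if $S_{k-1},S_k$ are nested, and $\xi_k=-\xi_{k-1}$ otherwise. Give the chosen rows $\sigma_{kj}$ the sign $\xi_k$.

Their contribution to column $X_{kij}$ is the $j$th entry of $\xi_k\mathbf 1_{S_k}-\xi_{k-1}\mathbf 1_{S_{k-1}}$. This vector lies in $\{0,1\}^2$ or in $\{0,-1\}^2$. Give the chosen rows $\rho_{ki}$ the sign $-1$ in the first case and $+1$ otherwise. Every column sum then lies in $\{0,\pm1\}$. ∎
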